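\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bo}{\mathbf{0}}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short computation of the hulls of stationary IPM}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Hitruhin and Lindberg's formula for the lamination convex hull of stationary IPM, based on one inequality for each of the two fluids. The proof also shows that two laminations suffice and that the hull equals the $\Lambda$-convex hull and the relaxation, as they conjectured.
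\end{abstract}

\maketitle

\section{Introduction}
The incompressible porous media equations (IPM) describe a fluid of density $\rho$ that seeps through a porous medium with velocity $\bv=(v_1,v_2)$, driven by gravity and the pressure $p$. In the plane, with all physical constants equal to one, they read
\[
\partial_t\rho+\nabla\cdot(\rho\bv)=0,\qquad \nabla\cdot\bv=0,\qquad \bv=-\nabla p-(0,\rho).
\]
Two immiscible fluids of the same viscosity correspond to $\rho\in\{-1,1\}$.

Convex integration was first applied to IPM by C\'ordoba, Faraco and Gancedo~\cite{CFG}, who used it to show that weak solutions are not unique. Sz\'ekelyhidi~\cite{Sze} then determined the relaxation, that is, the constraint obeyed by macroscopic averages of solutions. Stationary flows are much more rigid. Elgindi~\cite{Elgindi} observed that their velocity vanishes in a bounded domain with impermeable walls.

In the framework of Tartar~\cite{Tartar}, stationary IPM consists of the linear system
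\begin{equation}\label{linear}
\nabla\cdot\bm=0,\qquad \nabla\cdot\bv=0,\qquad \nabla^\perp\cdot(\bv+(0,\rho))=0
\end{equation}
for $z=(\rho,\bv,\bm)$, together with the requirement that $z$ take values in
\[
K:=\{(\rho,\bv,\bm)\in\R\times\R^2\times\R^2\colon \abs{\rho}=1,\ \bm=\rho\bv\}.
\]
Hitruhin and Lindberg~\cite[Theorem 1.1]{HL} computed the lamination convex hull $K^{lc,\Lambda}$ and conjectured that it agrees with the $\Lambda$-convex hull $K^\Lambda$ and with the relaxation. We prove their theorem in the following stronger form; the notation is explained in \S\ref{notions}.

\begin{thm}\label{main}
$K^{2,\Lambda}=K^{lc,\Lambda}=K^\Lambda=\bigcup_{j=1}^4X_j$, where
\begin{align*}
X_1&:=\left\{\left(\rho,\bo,\tfrac{1-\rho^2}{2}[\be-(0,1)]\right)\colon \abs{\rho}\le1,\ \abs{\be}\le1\right\},\\
X_2&:=\{(\rho,\bv,k\bv)\colon \abs{\rho}\le1,\ \bv\ne\bo,\ 1\le k\le k_0\},\\
X_3&:=\{(\rho,\bv,k\bv)\colon \abs{\rho}<1,\ \bv\ne\bo,\ -1<k=k_0<1\},\\
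X_4&:=\{(\rho,\bv,k\bv)\colon \abs{\rho}\le1,\ \bv\ne\bo,\ k_0\le k\le-1\}
\end{align*}
and $k_0=k_0(\rho,\bv):=\rho-(1-\rho^2)v_2/\abs{\bv}^2$.
\end{thm}

The idea is to look at one fluid at a time. To a state $z=(\rho,\bv,\bm)$ we attach
\begin{equation}\label{variables}
\theta_\pm:=\frac{1\pm\rho}{2},\qquad \bq_\pm:=\frac{\bv\pm\bm}{2},\qquad \bu_\pm:=\bv+(0,\rho\mp1).
\end{equation}
These are the volume fraction of the fluid of density $\pm1$, its flux, and the velocity $-\nabla p-(0,\pm1)$ that Darcy's law assigns to it. In these variables the four sets merge into the single set
\begin{equation}\label{X}
X:=\left\{z\colon \abs{\rho}\le1,\quad \bm\cdot\bv^\perp=0,\quad \abs{\bq_\pm}^2\le\theta_\pm\,\bq_\pm\cdot\bu_\pm\ \text{ for both signs}\right\}.
\end{equation}
The two inequalities for $\bq_\pm$ give both halves of the theorem. They supply the weights of an explicit second-order laminate with barycentre $z$. They also hold on $K^\Lambda$, essentially because $\abs{\bq_\pm}^2/\theta_\pm$ is convex and $\bq_\pm\cdot\bu_\pm$ is $\Lambda$-affine. Neither half distinguishes between the sets $X_j$, and no outside result is used.

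\vspace{0.2cm}
The only earlier proof that we know of is the one in~\cite{HL}. Its upper bound uses $\bm\cdot\bv^\perp$, Sz\'ekelyhidi's inequality for the non-stationary hull, and two $\Lambda$-convex functions which in our notation are $2(\abs{\bq_\pm}^2-\bq_\pm\cdot\bu_\pm)$; see~\cite[Proposition 4.5]{HL}. These functions are the closest precursors of \eqref{X}. Since they lack the factors $\theta_\pm$, they do not determine the hull where $\abs{k_0}<1$. That region, the hard part of the theorem, is treated in~\cite[Propositions 4.7--4.10]{HL} by examining the $\Lambda$-segments within and between the sets $X_j$. Inserting the factors $\theta_\pm$ makes this analysis unnecessary. Our laminate, in turn, combines the three constructions of~\cite[\S3]{HL} into one.

We handle $\abs{\bq}^2/\theta$ through the classical formula $\abs{\bq}^2/\theta=\sup_{\bw}(2\bq\cdot\bw-\theta\abs{\bw}^2)$, familiar from optimal transport~\cite{BB}. This produces $\Lambda$-affine functions depending on a parameter $\bw$. Luna-Velasco and Mengual~\cite[Appendix A]{LM} recently used a family of this kind, which they credit to ChatGPT, together with the div-curl lemma to identify the $\Lambda$-convex hull and the relaxation of non-stationary IPM with a viscosity jump. The families used here are specific to the stationary problem, since they rely on $\nabla\cdot\bm=0$.

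\vspace{0.2cm}
We record two consequences. Call a set $S$ \emph{stable} if, on every open set $\Omega\subset\R^2$, weak $L^2_{\mathrm{loc}}$ limits of sequences of $S$-valued solutions of \eqref{linear} take values in $S$ almost everywhere. The \emph{relaxation} of $K$ is the smallest stable set containing $K$.

\begin{cor}\label{relaxation}
The relaxation of $K$ is $\bigcup_{j=1}^4X_j$.
\end{cor}

The second consequence is~\cite[Theorem 1.2]{HL}, now stated for $K^\Lambda$. We write $L^2_\sigma(\Omega,\R^2)$ for the orthogonal complement of $\nabla W^{1,2}(\Omega)$ in $L^2(\Omega,\R^2)$, that is, for the divergence-free fields with zero normal trace.

\begin{cor}\label{rigidity}
Let $\Omega\subset\R^2$ be a bounded, simply connected Lipschitz domain. If $\rho\in L^\infty(\Omega)$ and $\bv,\bm\in L^2_\sigma(\Omega,\R^2)$ solve \eqref{linear} and $(\rho,\bv,\bm)\in K^\Lambda$ almost everywhere, then $\bv=\bo$ and $\partial_1\rho=0$.
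\end{cor}

In \S\ref{notions} we fix the definitions and check that $X=\bigcup_{j=1}^4X_j$. We prove $X\subset K^{2,\Lambda}$ in \S\ref{below} and $K^\Lambda\subset X$ in \S\ref{above}, which completes the proof of Theorem~\ref{main}. The corollaries are derived in \S\ref{consequences}.

\section{Basic notions}\label{notions}
Write $(\xi_1,\xi_2)^\perp=(-\xi_2,\xi_1)$. For $\xi\in\R^2\setminus\{\bo\}$, the plane waves $h(x\cdot\xi)z$ solve \eqref{linear} for every profile $h$ exactly when $z$ lies in the linear space
\[
\Lambda_\xi:=\{(\rho,\bv,\bm)\colon \bm\cdot\xi=\bv\cdot\xi=(\bv+(0,\rho))\cdot\xi^\perp=0\}.
\]
The \emph{wave cone} is $\Lambda:=\bigcup_{\xi\ne\bo}\Lambda_\xi$. The \emph{laminates} of $K$ are $K^{0,\Lambda}:=K$ and
\[
K^{n+1,\Lambda}:=\{\lambda z_1+(1-\lambda)z_2\colon z_1,z_2\in K^{n,\Lambda},\ z_1-z_2\in\Lambda,\ 0\le\lambda\le1\},
\]
and their increasing union is the \emph{lamination convex hull} $K^{lc,\Lambda}$.

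A function $G\colon\R\times\R^2\times\R^2\to\R$ is \emph{$\Lambda$-convex} (\emph{$\Lambda$-affine}) if it is convex (affine) on every line with direction in $\Lambda$. In particular, a polynomial of degree two is $\Lambda$-affine if its quadratic part vanishes on $\Lambda$. The \emph{$\Lambda$-convex hull} $K^\Lambda$ is the set of $z$ such that $G(z)\le0$ for every $\Lambda$-convex $G$ with $G|_K\le0$. By induction, such a $G$ is non-positive on each $K^{n,\Lambda}$, so that
\begin{equation}\label{trivial}
K^{2,\Lambda}\subset K^{lc,\Lambda}\subset K^\Lambda.
\end{equation}

\begin{prop}\label{dictionary}
$X=\bigcup_{j=1}^4X_j$.
\end{prop}

\begin{proof}
Let $\abs{\rho}\le1$. By \eqref{variables}, $2(\bq_\pm-\theta_\pm\bu_\pm)=\pm[\bm-\rho\bv+(0,1-\rho^2)]$. The two inequalities for $\bq_\pm$ in \eqref{X} therefore read
\begin{equation}\label{original}
(\bm\pm\bv)\cdot[\bm-\rho\bv+(0,1-\rho^2)]\le0.
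\end{equation}
If $\bv=\bo$, both say that $\abs{\bm}^2+(1-\rho^2)m_2\le0$, which is the disc in the definition of $X_1$. If $\bv\ne\bo$, then $\bm\cdot\bv^\perp=0$ means that $\bm=k\bv$ for some $k\in\R$, and \eqref{original} becomes
\[
(k\pm1)(k-k_0)\le0.
\]
In other words, $k$ lies between $k_0$ and $1$ and also between $k_0$ and $-1$. This amounts to $1\le k\le k_0$ if $k_0\ge1$, to $k_0\le k\le-1$ if $k_0\le-1$, and to $k=k_0$ if $\abs{k_0}<1$. In the last case $\abs{\rho}<1$ automatically, since $k_0=\rho$ when $\abs{\rho}=1$.
\end{proof}

\begin{rem}
Averaging the two inequalities \eqref{original} with weights $\theta_\mp$ replaces the factor $\bm\pm\bv$ by $\bm-\rho\bv$. The result is the inequality that defines the non-stationary hull of~\cite{Sze}.
\end{rem}

\section{Bounding the hull from below}\label{below}
We realise each state in $X$ by letting a part of each fluid flow in parallel layers while the remainder stays at rest.

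\begin{prop}\label{lower}
$X\subset K^{2,\Lambda}$.
\end{prop}

\begin{proof}
Let $z=(\rho,\bv,\bm)\in X$. Since $\bm\cdot\bv^\perp=0$, there is $\xi\ne\bo$ such that the line $L:=\R\xi^\perp$ contains $\bv$ and $\bm$, and hence $\bq_\pm$. Let $\bv_\pm$ be the orthogonal projection of $\bu_\pm$ onto $L$, and set
\[
z_\pm:=(\pm1,\bv_\pm,\pm\bv_\pm)\in K.
\]
The last two components of $z_\pm-z$ lie in $L$, and $\bv_\pm-\bv+(0,\pm1-\rho)=\bv_\pm-\bu_\pm$ is orthogonal to $L$. Thus $z_\pm-z\in\Lambda_\xi$. As $\Lambda_\xi$ is a linear space, it follows that
\begin{equation}\label{segment}
[z_-,z_+]\subset K^{1,\Lambda}\cap(z+\Lambda_\xi).
\end{equation}

Since $\bq_\pm\in L$, the inequalities in \eqref{X} say that $\bq_\pm\cdot(\bq_\pm-\theta_\pm\bv_\pm)\le0$. So $\bq_\pm$ lies between $\bo$ and $\theta_\pm\bv_\pm$ on the line $L$, that is,
\[
\bq_\pm=\lambda_\pm\bv_\pm\qquad\text{for some }\lambda_\pm\in[0,\theta_\pm].
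\]
Using $z=(\theta_+-\theta_-,\ \bq_++\bq_-,\ \bq_+-\bq_-)$ and $\theta_++\theta_-=1$, we obtain the convex combination
\[
z=\lambda_+z_++\lambda_-z_-+(\theta_+-\lambda_+)(1,\bo,\bo)+(\theta_--\lambda_-)(-1,\bo,\bo).
\]
Grouping the first two and the last two terms gives, with $\mu:=1-\lambda_+-\lambda_-\in[0,1]$,
\[
z=(1-\mu)z_1+\mu z_2,\qquad z_1\in[z_-,z_+],\quad z_2\in[(-1,\bo,\bo),(1,\bo,\bo)].
\]
Here $z_1\in K^{1,\Lambda}$ by \eqref{segment}, and $z_2\in K^{1,\Lambda}$ because $(\pm1,\bo,\bo)\in K\cap\Lambda_{(0,1)}$. If $\mu=0$, then $z=z_1$. Otherwise $z_1-z_2=(z_1-z)/\mu\in\Lambda_\xi$ by \eqref{segment}. In either case $z\in K^{2,\Lambda}$.
\end{proof}

\section{Bounding the hull from above}\label{above}
We regard $\theta_\pm$, $\bq_\pm$ and $\bu_\pm$ as affine functions of $z$.

\begin{prop}\label{functions}
For every $\bw\in\R^2$, the functions
\[
H^\pm_{\bw}(z):=2\bq_\pm\cdot\bw-\theta_\pm\abs{\bw}^2-\bq_\pm\cdot\bu_\pm
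\]
are $\Lambda$-affine and non-positive on $K$.
\end{prop}

\begin{proof}
The quadratic part of $H^\pm_{\bw}$ is $-\frac12(\bv\pm\bm)\cdot(\bv+(0,\rho))$. It vanishes on $\Lambda_\xi$, where $\bv\pm\bm$ is orthogonal to $\xi$ and $\bv+(0,\rho)$ is parallel to $\xi$.

Let $z\in K$. If $\rho=\pm1$, then $\theta_\pm=1$ and $\bq_\pm=\bu_\pm=\bv$, so that $H^\pm_{\bw}(z)=-\abs{\bv-\bw}^2$. If $\rho=\mp1$, then $\theta_\pm=0$ and $\bq_\pm=\bo$, so that $H^\pm_{\bw}(z)=0$.
\end{proof}

\begin{cor}\label{upper}
$K^\Lambda\subset X$.
\end{cor}

\begin{proof}
The convex function $\abs{\rho}-1$ vanishes on $K$, and the quadratic forms $\pm\bm\cdot\bv^\perp$ vanish on both $K$ and $\Lambda$. Together with Proposition~\ref{functions}, this shows that every $z\in K^\Lambda$ satisfies
\begin{equation}\label{dual}
\abs{\rho}\le1,\qquad \bm\cdot\bv^\perp=0,\qquad H^\pm_{\bw}(z)\le0\quad\text{for all }\bw\in\R^2.
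\end{equation}
Conditions \eqref{dual} imply that $z\in X$. Indeed, if $\theta_\pm>0$, the choice $\bw=\bq_\pm/\theta_\pm$ gives $\abs{\bq_\pm}^2\le\theta_\pm\bq_\pm\cdot\bu_\pm$. If $\theta_\pm=0$, then $\bw\mapsto\bq_\pm\cdot\bw$ is bounded above, so that $\bq_\pm=\bo$ and the same inequality holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Proposition~\ref{lower}, \eqref{trivial} and Corollary~\ref{upper} give
\[
X\subset K^{2,\Lambda}\subset K^{lc,\Lambda}\subset K^\Lambda\subset X,
\]
and $X=\bigcup_{j=1}^4X_j$ by Proposition~\ref{dictionary}.
\end{proof}

\section{The relaxation and subsolutions in bounded domains}\label{consequences}
Since $K^\Lambda=X$, the proof of Corollary~\ref{upper} shows that $X$ is exactly the set defined by \eqref{dual}. We combine this with the div-curl lemma of Murat and Tartar~\cite{Murat,Tartar}: if $\mathbf{a}_n\rightharpoonup\mathbf{a}$ and $\mathbf{b}_n\rightharpoonup\mathbf{b}$ in $L^2_{\mathrm{loc}}(\Omega,\R^2)$ and $\nabla\cdot\mathbf{a}_n=\nabla^\perp\cdot\mathbf{b}_n=0$, then $\mathbf{a}_n\cdot\mathbf{b}_n\to\mathbf{a}\cdot\mathbf{b}$ in the sense of distributions.

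\begin{proof}[Proof of Corollary~\ref{relaxation}]
Let $z_n$ be $X$-valued solutions of \eqref{linear} with $z_n\rightharpoonup z$ in $L^2_{\mathrm{loc}}$. Apply the div-curl lemma to the pairs $(\bm_n,\bv_n^\perp)$ and $(\bv_n\pm\bm_n,\ \bv_n+(0,\rho_n))$. It gives $\bm_n\cdot\bv_n^\perp\to\bm\cdot\bv^\perp$ and $H^\pm_{\bw}(z_n)\to H^\pm_{\bw}(z)$ in distributions. Hence, outside a single null set, $z(x)$ satisfies \eqref{dual} for all $\bw\in\mathbb{Q}^2$, and by continuity for all $\bw\in\R^2$. Thus $X$ is stable.

Minimality follows from Tartar's standard argument. Let $S\supset K$ be stable, let $z_1,z_2\in S$ with $z_1-z_2\in\Lambda_\xi$, and let $0\le\lambda\le1$. If $\chi$ is the indicator function of $[0,\lambda)+\mathbb{Z}$, then the maps $x\mapsto z_2+\chi(nx\cdot\xi)(z_1-z_2)$ are $S$-valued solutions of \eqref{linear}. They converge weakly to $\lambda z_1+(1-\lambda)z_2$, which therefore lies in $S$. Consequently $S\supset K^{2,\Lambda}=X$.
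\end{proof}

The last proof is Elgindi's energy computation~\cite{Elgindi} combined with the inequality $m_2\le\rho v_2$, which is used in~\cite[\S6]{HL} for the time-dependent problem.

\begin{proof}[Proof of Corollary~\ref{rigidity}]
By \eqref{variables},
\[
H^+_{\bw}(z)+H^-_{\bw}(z)=m_2-\rho v_2-\abs{\bv-\bw}^2.
\]
Taking $\bw=\bv$ in \eqref{dual}, we see that $m_2\le\rho v_2$ on $K^\Lambda$. By \eqref{linear} and the assumptions on $\Omega$, we have $\bv+(0,\rho)=-\nabla p$ for some $p\in W^{1,2}(\Omega)$. Since $\bv$ is orthogonal to $\nabla p$ and $\bm$ is orthogonal to $\nabla x_2$ in $L^2$,
\[
\int_\Omega\abs{\bv}^2=-\int_\Omega\rho v_2\le-\int_\Omega m_2=0.
\]
Hence $\bv=\bo$, and the third equation in \eqref{linear} reduces to $\partial_1\rho=0$.
\end{proof}

\end{document}
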